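# Communicating pushdown systems with eager, FIFO and bag channels: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heußner, Leroux, Muscholl and Sutre characterised the typed topologies on which communicating pushdown systems have decidable reachability, assuming that all channels are used eagerly. We remove this assumption: each channel may independently be eager, an unbounded FIFO queue, or an unbounded bag. We characterise the decidable topologies by two graph conditions and classify their complexity. The decidable side contains systems whose stack operations cannot be reordered into a well-nested sequence. The undecidable side contains topologies in which no two stacks suffice for undecidability.

## 1. The model

A *topology* T has finite sets of processes and channels. Each channel c has a source src(c), a target tgt(c), and a kind: *eager*, *FIFO* or *bag*. Eager channels join distinct processes; the others may be loops. Each end of each channel is *restricted* or *unrestricted*.

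A *system* over T gives each process a pushdown automaton. Transitions are pushes, pops, internal steps, sends c!m and receives c?m, with m from a finite alphabet. A transition other than a push or pop may carry the guard "my stack is empty". This guard is mandatory for communication at a restricted end.

Bags hold multisets, and the other channels hold queues. In a *run*, stacks and channels are initially empty, and every receive on an eager channel immediately follows its matching send. Such a pair is a *rendezvous*.

Given a system over T and a target control state for each process, we consider two problems.

- **State(T):** does some run reach the target states?
- **Empty(T):** does some run reach them with all stacks and channels empty? Such a run is *accepting*.

## 2. Previous results and the new theorem

### Previous results

- **All channels eager.** Call T *confluent* if some nonempty simple undirected path is unrestricted at both extremities. The main theorem of [HLMS] says that State(T) is decidable iff T is not confluent. It is then EXPTIME-complete when T is part of the input. Together with [LMP], that paper also settles the case where all channels are FIFO.
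- **No stacks.** Clemente, Herbreteau and Sutre [CHS] characterised the decidable topologies for finite-state processes with FIFO and bag channels.
- **Only bags, with all receiving ends restricted.** This is essentially the model of asynchronous programs, which reduces to Petri nets [SV, GM].

Other decidability results constrain programs or runs instead of topologies, for example by shaped stacks [KO] or bounded tree-width [MP, AGK]. To my knowledge, no classification was known for pushdown processes with bags, even when all channels are bags.

### The new theorem

Let D(T) be the directed multigraph on the processes with an arc src(c)→tgt(c) for every channel c, and also the reverse arc if c is eager. A bag is *cyclic* if its arc lies on a directed cycle of D(T), and *transient* otherwise. From now on all paths and walks are directed.

Obtain **H** from D(T) by deleting the transient bags and adding the reverse arc of every FIFO channel. Obtain H_p from H by deleting all channels with a restricted end at p. Obtain H_{p,q} by deleting those with a restricted end at p or at q.

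- A *bypass* of c is a possibly empty path from src(c) to tgt(c) that uses no arc of c.
- For p≠q, write **p ⇒ q** if H_{p,q} has a path from p to q.
- A process p is *looping* if some closed walk of H_p visits p and uses a bag.

**Theorem 1.** State(T) and Empty(T) are decidable if the following conditions both hold. Otherwise both problems are undecidable.

> **(A)** No FIFO channel has a bypass in H.
>
> **(B)** The relation ⇒ is acyclic.

The conditions can be checked in polynomial time, and the decision procedure is uniform in T.

**Theorem 2.** For every fixed T satisfying (A) and (B), the complexity of Empty(T) is as follows.

| Case | T has | Empty(T) is |
|---|---|---|
| 1 | no bag | in P |
| 2 | bags, all transient | NP-complete |
| 3 | a cyclic bag, but no looping process | Ackermann-complete |
| 4 | a looping process | polynomial-time equivalent to PVASS reachability |

The upper bounds also hold for State(T). If T is part of the input, case 1 is EXPTIME-complete.

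Here a *PVASS* is a finite automaton with one stack and finitely many counters over ℕ, updated by ±1 and without zero tests. Reachability asks for a run from the initial to the final state that starts and ends with empty stack and zero counters. A *VASS* is a PVASS without a stack.

If all channels are eager, (A) is vacuous and ⇒ is symmetric. Then (B) says that ⇒ is empty, which is non-confluence, and we recover [HLMS]. If all ends are restricted, (B) is vacuous and stacks add no power, which covers the setting of [CHS].

Two examples show what occurs in neither special case.

**Example 1 (three stacks are needed).** Take processes 0,1,2, with two bags from each i to i+1 mod 3. One is restricted only at its source, and the other only at its target. The relation ⇒ is exactly the cycle 1⇒0⇒2⇒1, so reachability is undecidable. It becomes decidable if any one process is made finite-state, since all its ends may then be declared restricted.

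**Example 2 (decidable, but not well nested).** Take two processes and three bags:

- a: q→p, restricted only at p;
- b: p→q, unrestricted at both ends;
- c: q→p, restricted only at q.

Only p⇒q holds, so reachability is decidable. Let q execute *push, a!, b?, pop, c!* and let p execute *a?, push, b!, c?, pop*. The two push–pop pairs cross in every schedule, so the single-stack simulation of [HLMS] does not apply.

### Results used

Besides textbook facts, we use the following.

- **(E1)** PVASS reachability is decidable [GKM]. VASS reachability is Ackermann-complete [LS, CO, L]. Only case 4 depends on [GKM].
- **(E2)** Over a non-confluent topology with only eager channels, every accepting run has a reordering in which the stack operations of all processes together form a well-matched word [HLMS, Prop. 2.5]. State reachability over these topologies is EXPTIME-hard [HLMS, Prop. 2.4].
- **(E3)** From a pushdown automaton one can compute, in elementary time, a finite automaton with the same Parikh image (Parikh's theorem). An existential Presburger formula for this image can be computed in polynomial time [VSS].

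## 3. Removing FIFO channels and transient bags

In a run, match each receive with a distinct earlier send of the same message on the same channel, respecting queue order where applicable. A *reordering* is a permutation of the transitions that preserves the order on each process, keeps sends before their matching receives, and keeps each rendezvous adjacent. It is again a run, with the same last configuration.

**Lemma 3.** State(T) reduces to Empty(T) in polynomial time.

*Proof.* Let senders omit messages, replacing the send by an internal step with the same guard. On a bag, any send may be omitted. On a queue, once a send is omitted, all later ones must be. From its target state, each process may enter a new final state in which it only pops.

Omitting the unmatched sends and then popping turns a run to the target into an accepting run. Conversely, restoring the omitted sends and deleting the final popping phases gives a run to the original target. ∎

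It therefore suffices to prove upper bounds for Empty and undecidability for State. The next three lemmas adapt the ideas of *essential* and *irreversible* channels from [CHS].

**Lemma 4.** If a FIFO channel c has no bypass in D(T), every run has a reordering that is eager on c.

*Proof.* Let U be the set of processes reachable from src(c) in D(T) without using c. Then tgt(c)∉U, only c carries messages out of U, and no eager channel joins U to its complement.

Take the first matched pair s,r on c that is not adjacent, and let s w r be the corresponding factor of the run. The word w contains no receive on c. Split w into the subsequence w₁ of transitions of processes outside U and the remaining subsequence w₂. Replacing s w r by w₁ s r w₂ is a reordering, because nothing in w₁ or r receives a message sent in w₂. Earlier pairs stay adjacent. Repeat. ∎

Let T° be T without its transient bags. The *conversion procedure* goes through the FIFO channels of T° in any order and declares each one eager. It gets stuck if the next channel has a bypass in the graph of the current topology. By Lemma 4, no step changes the reachable configurations of any system.

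**Lemma 5.** The procedure completes iff (A) holds.

*Proof.* The current graph is a subgraph of H, so (A) implies completion.

For the converse we show that no converted channel ever has a bypass. This holds when the channel is converted. Suppose that converting c′: u′→v′ creates a first bypass for an earlier channel c: u→v. A simple such bypass has the form u ⇝ v′ → u′ ⇝ v, where the outer parts avoid c and c′. Then u′ ⇝ v → u ⇝ v′, using the reverse arc of c, gave a bypass of c′ before its conversion. This is a contradiction. On completion the graph is H, so (A) holds. ∎

Under (A), call the resulting topology T̂. It has only eager channels and cyclic bags, and D(T̂)=H. A system S over T yields a system Ŝ over T̂ by treating operations on transient bags as internal steps, keeping their guards. Call a run of Ŝ *even* if, for each transient bag and each message, it has equally many sends and receives.

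**Lemma 6.** Under (A), S has an accepting run iff Ŝ has an even accepting run.

*Proof.* Reorderings preserve evenness, so by Lemma 4 we may replace T̂ by T°. An accepting run of S is clearly even.

Conversely, take an even accepting run over T°. Sort its transitions stably according to a topological order of the strongly connected components of D(T). This is a reordering. All sends on a transient bag now precede all its receives, so it is an accepting run of S. ∎

## 4. Lower bounds

Let T′ be any topology reached by the conversion procedure. Every bag of T′ lies on a cycle of D(T′). By Lemma 4, lower bounds for T′ hold for T°, and hence for T. Our constructions share two conventions.

**Closing.** After its main program, each process goes through its ends of eager and FIFO channels, in a fixed global order of channels, and sends or receives a fresh end marker. On a loop it sends first. The target is that all processes have done so.

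As in [HLMS], reaching the target forces these channels to be empty. Conversely, if the main programs finish with these channels and all stacks empty, the target can be reached.

In a run reaching the target, every send on an eager channel is thus part of a rendezvous. So eager channels can also carry information backwards: the source sends a guess, and the target accepts only the message it wishes to transmit.

**Links.** A *link* along a nonempty walk of D(T′) has a finite-state relay at each intermediate position. A relay repeatedly takes one message from the preceding arc and passes it over the next. Messages are tagged by link and position. Relays are interleaved with the main program of their host, and must be idle when it starts closing.

A link delivers only messages sent earlier, each at most once. A link without bags preserves order.

**Proposition 7.** If (A) fails, State(T) is undecidable.

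*Proof.* By Lemma 5, some T′ has a FIFO channel c: u→v with a simple bypass π. We use no stacks. If u=v, then u directly simulates a queue automaton. So let u≠v.

Suppose first that D(T′) has a path from v to u. A simple such path avoids c. Process u simulates a queue automaton that accepts with empty queue. It enqueues by sending on c. To dequeue a letter, it sends a request along π and waits. Process v receives that letter from c and acknowledges along the return path. At most one request or acknowledgement is in transit at a time, so the simulation is exact.

Suppose now that there is no such path. Then c lies on no cycle, and neither does some arc b of π. This b must be a FIFO channel. Make the link along π order-preserving as follows. For each bag on π, its sender waits after every message for an acknowledgement, which returns along a cycle through that bag. These cycles avoid b and c.

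Given an instance (x_i,y_i) of Post's correspondence problem, u guesses a nonempty index sequence. It sends the x-concatenation on c and the y-concatenation along π, each with a terminator. Process v checks that the two words agree. Reaching the target implies a solution. Given a solution, u first stores both words in c and b, and v then fetches them letter by letter. ∎

**Proposition 8.** If (A) holds and (B) fails, State(T) is undecidable.

*Proof.* We work over T̂. Suppose some p⇒q is witnessed by a simple path without bags. Then p can send a word of one context-free language along it, while q checks membership in another. This encodes nonemptiness of their intersection, as in [HLMS].

Otherwise choose distinct processes p₀,…,p_{ℓ−1}, with ℓ≥2 and p_{t+1}⇒p_t, reading indices modulo ℓ. Install a link from p_{t+1} to p_t along a simple witnessing path. This link contains a bag. It is usable whenever all processes other than its two endpoints have empty stacks.

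Take a two-counter machine whose transitions increment, decrement, test for zero, or skip. Assume that every state has a skip loop and that the machine halts only with both counters zero. Let e(δ)∈ℤ² be the effect of transition δ. In the simulation, stack contents will bound the counters from above, and messages called credits will keep them nonnegative.

*Construction.* Process p_i executes rounds i, i+ℓ, i+2ℓ,… in order. Put N=ℓ(ℓ−1). Messages sent in round t go to p_{t−1} and carry the colour t mod N. Round t receives only messages of colour (t+1) mod N. It has two halves.

1. *First half, omitted if t=0.* Choose a transition δ_t and send it. If it increments counter j, send a *j-credit*. Then, any number of times, choose a counter j not tested by δ_t, push j, and send a *j-unit*. Let a_t∈ℕ² count the pushed symbols, with a₀=0.
2. *Second half.* Receive a transition δ whose source is the target of δ_t, or the initial state if t=0. If δ increments j, push j. If δ decrements j, receive a j-credit. Then empty the stack, receiving one j-unit for each j popped, except that if δ decrements j, exactly one j is popped without a receive.

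The second half thus receives a_t+e(δ) units. A process may finish between rounds or before its first round, except that p₀ must complete round 0. It may also finish after a first half whose transition enters the halting state.

*Soundness.* Consider a run reaching the target. We claim:

> (∗) Every message received in round t was sent in a round of index at most t+1.

The transitions of colour t+1 are sent by the rounds u≥1 with u≡t+1 mod N, one per round and in increasing order. The corresponding rounds u−1 receive one each, also in increasing order. By counting, round t cannot complete before round t+1 starts.

Hence the start of a round u≥ℓ is preceded by the completion of round u−ℓ, and so by the start of round u−(ℓ−1). Apply this ℓ−1 times. The start of round t+1+N is preceded by the start of round t+ℓ, and so by the completion of round t. Given the colouring, this proves (∗). By induction within each colour, the transition received in round t is δ_{t+1}.

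Let τ≥1 be the least index of a round that is not completed. Round τ has started, so its process finished after the first half. Thus δ₁⋯δ_τ is a control path from the initial to the halting state.

Put v_t=e(δ₁)+⋯+e(δ_t). For 1≤t≤τ, all messages received in rounds 0,…,t−1 were sent in rounds 1,…,t. Counting credits gives v_t≥0. Counting units gives

$$\sum_{u=1}^{t}\bigl(a_{u-1}+e(\delta_u)\bigr)\le\sum_{u=1}^{t}a_u .$$

Therefore **0 ≤ v_t ≤ a_t**. If δ_t tests counter j, then a_t(j)=0, so v_t(j)=0. The control path is a valid halting computation.

*Completeness.* Pad a halting computation δ₁⋯δ_τ with skips so that every non-skip transition has an index divisible by N. Choose a_t=v_t. For t=0,…,τ−1, execute the first half of round t+1 and then the second half of round t.

During this step only p_t and p_{t+1} can have nonempty stacks, so their link is usable. Forward each message at once to a fixed bag of the link, and fetch it from there when needed. The units sent are exactly those required. All credits have colour 0, so each decrement finds a credit left by an earlier increment. At the end all stacks and eager channels are empty, so the target can be reached. ∎

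**Proposition 9.** The lower bounds of Theorem 2 hold.

*Proof.* For case 1 with T in the input, use (E2) and Lemma 3. For case 2, reduce from Exact Cover. The source of a bag sends each element of the universe once. The target chooses sets and receives their elements.

In cases 3 and 4, install in T̂ a link from a process p to itself, along a closed walk containing a bag. Process p increments counter j by sending j, and decrements it by receiving j. Tokens wait in the bag, and empty channels at the end mean zero counters. This simulates any VASS.

If p is looping, take the walk in H_p. Then p may use its stack freely, and so simulates any PVASS. ∎

## 5. Scheduling runs

From now on assume (A) and (B). Fix an accepting run of Ŝ.

Its *events* are its transitions, with each rendezvous merged into one event belonging to both processes. Draw an edge between consecutive events of each process, and a *bag edge* from each bag send to its matching receive. These edges generate the *causal order* ≤. Every linear extension of ≤ gives a reordering.

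A causal path projects to a walk in H: it changes process only along a bag edge or within a rendezvous. Both ends of each traversed channel are used by events on the path.

An *episode* of p is the set of its stack operations from a push on the empty stack to the next pop that empties it. Between these two events p uses only unrestricted ends.

**Lemma 10.** Let G,F be episodes of distinct processes q,p, and let π be a causal path from g∈G to f∈F. Suppose that q⇏p, or that π has no bag edge. Then max G ≤ f or g < min F.

*Proof.* Suppose neither conclusion holds. Every event of q on π lies between g and max G, since otherwise max G≤f. Every event of p on π lies between min F and f, since otherwise g<min F. So π projects to a walk in H_{p,q}, and q⇒p. If π has no bag edge, this walk can be reversed, which gives p⇒q and contradicts (B). ∎

The main combinatorial step uses only this order property.

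An *n-structure* is a finite poset X with a finite indexed family of nonempty chains, again called episodes. Each has a rank in {1,…,n}, and distinct episodes F,G satisfy:

- **(S0)** Any common element is the maximum of both.
- **(S1)** If their ranks are equal, then max F<min G or max G<min F.
- **(S2)** If rank G>rank F, g∈G, f∈F and g≤f, then max G≤f or g<min F.

By (B), we can number the n processes so that q⇒p implies that q has the smaller number. Rank each episode by its process. By Lemma 10, the run is then an n-structure.

Given a linear extension of X, call an interval *closed* if every episode is contained in it or disjoint from it. A *k-schedule* is a linear extension together with a family 𝒥 of closed intervals. The family contains X, and any two members are nested or disjoint. The smallest member containing an episode *owns* it. We require:

- **(K1)** Each point lies in at most k members of 𝒥.
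- **(K2)** Each member owns at most k episodes.
- **(K3)** A strictly increasing sequence that alternates between two distinct episodes has at most k terms.

**Lemma 11.** Every n-structure has a k_n-schedule, where $k_n=2^{5^n}$.

*Proof.* For n=0, take any linear extension and 𝒥={X}. Now consider an (n+1)-structure and put k=k_n, so that k≥2 and k≥2n. We construct a k⁵-schedule. Call the episodes of rank 1 *low* and the others *high*.

*Modules and layers.* For a low episode F={f₀<⋯<f_m}, its *module* is

$$I(F)=\{x:\min F\le x\le\max F\}.$$

Modules are disjoint by (S1). Partition I(F)∖F into the *layers*

$$L_i=\{x\in I(F)\setminus F: x\le f_i,\ x\not\le f_{i-1}\},\qquad 1\le i\le m.$$

Empty layers are ignored. Suppose a high episode G has an element g∈I(F). Then:

> (†) Either g=max G=max F, or g lies in a layer L_i and all later elements of G lie in L_i∪{f_i}.

If g∈F, this is (S0). If g∈L_i, then (S2) gives max G≤f_i, and no element above g is below f_{i−1}.

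So G meets at most one module, does so in a final segment of G, and meets at most one layer. Call G *outer* if min G lies in no module. Every other episode is contained in a module.

Conditions (S0)–(S2) pass to subsets of episodes. Hence each layer, with the nonempty traces of the high episodes, is an n-structure.

*The quotient.* Put x≼y if x≤y, or if x≤max F and min F≤y for some low F. For low F,F′, the inequality min F≤max F′ implies F=F′ or max F<min F′. It follows that ≼ is a preorder whose classes are the modules and the remaining singletons. Let X̄ be the quotient poset, with the images of the outer episodes as its episodes.

This is an n-structure. Condition (S0) follows from (†) and (S0) in X. The minimum of an outer episode is a singleton class, so strict inequalities below it are preserved. This gives (S1).

For (S2), let g∈G and g′∈G′ belong to outer episodes with rank G>rank G′, and let g≼g′. If g≤g′, apply (S2) in X. Otherwise g≤max F and min F≤g′ for some low F, and g≮min F. Then (S2) for G,F gives max G≤max F, so max G≼g′.

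*The schedule.* By induction, choose k-schedules for X̄ and for all layers. In the order of X̄, replace each module by

$$f_0\,L_1\,f_1\cdots L_m\,f_m,$$

with each layer in its chosen order. This is a linear extension of X.

Call a high episode *exceptional* for a module I(F) if it meets I(F) but is not contained in a layer. By (†) and (S0), it is outer or contains max F. By (S1), each rank contributes at most one episode of each sort. So each module has at most 2n≤k exceptional episodes.

Let 𝒥 consist of:

- (a) the preimages of the intervals chosen for X̄;
- (b) the modules that meet no outer episode;
- (c) the intervals chosen for layers that meet no exceptional episode.

These intervals are closed, any two are nested or disjoint, and X is among them. Each point lies in at most 2k+1 of them, which gives (K1).

*Verification of (K2).* Call an episode contained in I(F) *loose* if no interval of type (c) contains it. A loose episode is F, or is exceptional, or lies in a layer where its owner meets an exceptional episode. Each exceptional episode meets at most k chosen layer intervals, since they all contain its trace. So a module contains at most r=1+k+k³ loose episodes.

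An interval of type (c) owns at most k episodes, since all its chosen subintervals are retained. An interval of type (b) owns only loose episodes, hence at most r.

Any remaining interval J has type (a), and owns at most k outer episodes. Every other episode it owns is loose in a module met by some outer episode G. The owner of G contains that module, and lies within J because J is closed. By minimality it equals J. So there are at most k such modules, and J owns at most k+kr≤k⁵ episodes.

*Verification of (K3).* Two low episodes give at most two terms.

Let F be low and G high. A G-term between two F-terms lies in the unique layer met by G. That layer is an interval without elements of F, so there is at most one such term. The sequence has at most five terms.

For two high episodes, at most k terms precede the first term lying in a module, by (K3) for X̄. From that term on, (†) puts all but at most two terms in a single layer. The total is at most 2k+2≤k⁵. ∎

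## 6. Reduction to PVASS reachability

Let M be the product of the automata of Ŝ, with each rendezvous as one transition and one stack per process. Bottom symbols are marked, and the control state records which stacks are empty. Guards therefore need no stack access.

M has one counter for each cyclic bag and message. For each transient bag and message it has two counters, counting sends and receives. These two are decremented together in a final phase. Let d be the total number of counters.

By Lemma 6, S has an accepting run iff M can go from its initial to its final state, starting and ending with empty stacks and zero counters. For fixed T, M has polynomial size.

Call a word of transitions *balanced* if its operations on each stack are well matched. Put k=k_n and b=k³. Let W₀={ε}. A word is in W_{h+1} if it can be written w₁⋯w_b so that, for some stacks i₁,…,i_b:

- each w_j is a sequence of *calls*, which are words of W_h, and *direct transitions*, which use no stack other than i_j;
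- the direct transitions of the whole word form a balanced word.

All these words are balanced, and W_h⊆W_{h+1}.

**Lemma 12.** If M has an accepting run, it has one in W_k.

*Proof.* Reorder the corresponding run of Ŝ by Lemma 11. For J∈𝒥, regard the maximal members strictly inside J as calls, and the remaining transitions as direct.

By closedness, the direct stack operations are exactly those of the episodes owned by J, so they are balanced. By (K2) and (K3), their sequence changes episode fewer than k³ times. Hence J splits into b factors as required.

Induction on the nesting, which is bounded by (K1), puts the run in W_k. The final phase uses no stack and can be appended. ∎

Let R_h(s,s′) be the set of pairs (x,y)∈ℕ^d×ℕ^d such that some word of W_h is a path of M from state s to state s′ that takes the counters from x to y, keeping them nonnegative.

A PVASS with designated output counters *defines* the set of output values of its successful runs. These start with empty stack and zero counters, and end in the final state with empty stack and all non-output counters zero.

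The next proof combines the guessing of intermediate values, as in [LR], with a stack-enforced zero test in the spirit of [AG].

**Lemma 13.** One can construct a PVASS defining R_h(s,s′). For fixed T and h, this takes polynomial time.

*Proof.* R₀(s,s′) is the diagonal if s=s′, and is empty otherwise. Assume the lemma for h.

*Simulating the factors out of order.* The new PVASS guesses stacks i₁,…,i_b and states s=s₀,…,s_b=s′. It has banks Y₁,…,Y_b and Z₀,…,Z_{b−1}, each of d counters. For each j, it loads the same arbitrary vector into Y_j and Z_{j−1}.

It then treats the stacks i one after another. For stack i, it simulates the factors w_j with i_j=i, in increasing order of j. Factor w_j must lead from s_{j−1} to s_j, and acts on bank Y_j. Direct stack operations use the real stack. A bottom marker checks that they are well matched for each i.

Finally, for 1≤j<b, it decrements Y_j and Z_j together. Both must end at zero, which checks that w_j ends with the counter values at which w_{j+1} starts. The outputs are Z₀ and Y_b.

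This defines R_{h+1}(s,s′), provided calls can be simulated. A call from t to t′ on bank Y_j should subtract x and then add y, for some (x,y)∈R_h(t,t′). This is exact, because (x,y)∈R_h(t,t′) implies (x+z,y+z)∈R_h(t,t′) for all z≥0.

*Simulating a call.* Take a PVASS V defining R_h(t,t′), with private counters and stack symbols. Add a fresh counter u and fresh symbols ⊥ and •. A call proceeds as follows, with each loop repeated any number of times.

1. Push ⊥. Loop: push • and increment u.
2. Run V from its initial to its final state. Accompany each increment by a decrement of u, and each decrement by an increment of u.
3. Loop: decrement an x-output of V and the corresponding counter of Y_j, and increment u.
4. Loop: decrement a y-output of V, increment the corresponding counter of Y_j, and increment u.
5. Loop: pop • and decrement u. Then pop ⊥.

Suppose u and the counters of V are zero on entry. After each compound step, their sum equals the number of symbols • on the stack. So they are all zero again on exit. Also, step 5 can succeed only if V left no symbol on the stack.

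Thus step 2 was a successful run of V with some output (x,y), and steps 3 and 4 transferred exactly x and y. Conversely, every successful run of V can be used, by pushing enough symbols • in step 1.

For fixed T, the number b is constant, so each level of the induction increases the size polynomially. ∎

By Lemma 12, and since words of W_k are balanced, M has an accepting run iff (0,0)∈R_k(s_init,s_fin). By Lemma 13 this is an instance of PVASS reachability, which is decidable by (E1).

Together with Lemma 3 and Propositions 7 and 8, this proves **Theorem 1**. It also gives the upper bound in case 4 of Theorem 2.

## 7. The remaining upper bounds

Merge the stacks of M into one, keeping their alphabets disjoint. Omit the final phase, and regard bag operations as output letters. For states s,s′ in which all stacks are recorded as empty, let Λ(s,s′) be the context-free language of outputs from s to s′, from empty stack to empty stack.

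By (B), the eager channels of T̂ form a non-confluent topology. By (E2), the Parikh image of Λ(s,s′) is therefore exactly the set of count vectors of bag operations along balanced paths of M from s to s′, when counter values are ignored.

**Cases 1 and 2.** There are no cyclic bags. We need only test whether the language from the initial to the target states contains a word with equal send and receive counts for each bag and message. For fixed T, this is in NP by (E3).

Without bags it is pushdown nonemptiness. This takes polynomial time for fixed T, and exponential time when T is part of the input.

**Case 3** needs a stronger schedule.

**Lemma 14.** If no process is looping, every accepting run of Ŝ can be reordered into blocks such that all stacks are empty between blocks and no bag edge lies within a block.

*Proof.* Define I(F)={x : min F≤x≤max F} for every episode F.

First, no bag edge has both ends in I(F). Otherwise a causal path from min F to max F would use that edge. Its projection would show that the process of F is looping.

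Second, any two sets I(F), I(G) are nested or disjoint. For distinct episodes of one process they are disjoint. For different processes, a common element yields causal paths without bag edges from min F to max G and from min G to max F. Lemma 10 then gives both of the following:

- max F≤max G or min F<min G;
- max G≤max F or min G<min F.

The two maxima are distinct, and each consistent combination gives an inclusion.

Third, contracting the maximal sets I(F) leaves the causal graph acyclic. Suppose not. These sets are convex, so there is a cyclic sequence of m≥2 distinct maximal sets I(F₁),…,I(F_m) with min F_i≤max F_{i+1} for all i. Choose m minimal.

By (B), for some i the process of F_i is not ⇒-related to that of F_{i+1}. Then

$$\min F_i\le\min F_{i+1}\quad\text{or}\quad\max F_i\le\max F_{i+1}.$$

This follows from Lemma 10 if the processes differ, and is immediate otherwise. If m≥3, we can delete F_{i+1} or F_i respectively, contradicting minimality. If m=2, the two sets intersect, which is also a contradiction.

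Take as blocks the maximal sets I(F) and the remaining single events, in a topological order. Each episode lies within one block, so all stacks are empty between blocks. ∎

Now build a VASS that simulates a block from s to s′ by a finite automaton with the same Parikh image as Λ(s,s′). It treats counters as M does, with one exception: a send on a cyclic bag increments a separate *waiting* counter. Between blocks, and only then, tokens may move from waiting counters to the corresponding real ones. The VASS ends with the final phase of M.

By Lemma 14, an accepting run of M yields an accepting run of the VASS.

Conversely, take an accepting run of the VASS, and replace each simulated block by a balanced path of M with the same operation counts. All receives on cyclic bags in a block are covered by sends from earlier blocks. Their order within the block is therefore irrelevant, and we obtain an accepting run of M.

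The reduction is elementary by (E3), so (E1) gives the Ackermannian upper bound. Together with Proposition 9 and Lemma 3, this proves **Theorem 2**. ∎
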